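\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cases}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Uf}{U^{\mathrm{free}}}
\newcommand{\uf}{u^{\mathrm{free}}}
\newcommand{\Xf}{X^{\mathrm{free}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}

\title{A short existence proof for the one-dimensional\\ granular system with memory effects}
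\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\begin{center}
{\bf Abstract}
\end{center}
We give a short, self-contained proof of global existence of weak solutions for the one-dimensional granular system with memory effects, under exactly the hypotheses of the theorem of Perrin and Westdickenberg. One family of test maps yields both the sign of the adhesion potential and the exclusion relation, with no analysis of the congested blocks. The original theorem also asserts that the solution is the projection of the free motion. We show by an example that this clause is false in general, and we replace it by a variational inequality. We also prove that the projected curve has every property claimed for it except the sign of the potential, and that it coincides with our solution whenever this sign is correct.
\end{small}

\section*{Introduction}

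This paper is concerned with the system
\begin{subnumcases}{\label{eq:system}}
\partial_t \rho + \partial_x(\rho u) = 0 \label{eq:mass}\\
\partial_t(\rho u-\partial_x\gamma) + \partial_x\big( (\rho u-\partial_x\gamma)u \big) = \rho f \label{eq:mom}\\
0 \leq \rho \leq 1 \label{eq:max}\\
(1-\rho)\gamma = 0, \quad \gamma \leq 0, \label{eq:excl}
\end{subnumcases}
for the density $\rho$ and the velocity $u$ of solid grains immersed in a liquid and driven by a force $f$. Where $\rho<1$ the grains move like a pressureless gas. Where $\rho=1$ the \emph{adhesion potential} $\gamma$ stores the compression received in the past, and the grains stay in contact until it has returned to zero. The model goes back to Maury~\cite{maury2007} for one particle and to Lefebvre-Lepot and Maury~\cite{lefebvre2011} for a continuum.

Perrin and Westdickenberg~\cite[Theorem~2.5]{PW} stated a global existence result for~\eqref{eq:system}, for data of finite energy and bounded Lipschitz forces.\footnote{Statements of \cite{PW} are quoted and numbered as in the arXiv version.} Following Cavalletti, Sedjro and Westdickenberg~\cite{cavalletti2015}, they project the free motion onto a convex set of transport maps, identify the velocity on each congested block by a study of tangent cones, and then deduce~\eqref{eq:excl}. For $f=0$ and under further conditions on the data, weak solutions were later obtained as singular limits of dissipative Aw--Rascle systems; see Chaudhuri et al.~\cite{chaudhuri2024,duality2024} and Mehmood~\cite{mehmood2023}.

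\medskip

Our purpose is to simplify the proof of this existence result. Its statement needs one correction first: \emph{as printed, Theorem~2.5 of \cite{PW} is false}, because the projection of the free motion can have a positive adhesion potential. This already happens for one block at rest under an oscillating force. There are two natural repairs, and we prove both, with unchanged hypotheses. If the projection formula is replaced by its infinitesimal version, then all the other conclusions hold, and \eqref{eq:system} has a global weak solution (Theorem~\ref{thm:main}). If the formula is kept, then all the conclusions hold except $\gamma\leq0$ (Theorem~\ref{thm:proj}). For all data for which the printed statement is true, the two constructions give the same curve.

The simplification comes from the following observation. A displacement $x\mapsto x+\psi(x)$ preserves the order of the grains and the bound $\rho\leq1$ as soon as $\psi'\geq\rho-1$. Testing the dynamics with these displacements gives
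\[
\int_\R\gamma\,\zeta\,dx\leq0\quad\text{for all $\zeta\in L^1(\R)$ with $\zeta\geq\rho-1$,}
\]
and this is precisely~\eqref{eq:excl}. The structure of the congested set plays no role.

\medskip

Section~\ref{sec:lagrange} recalls the Lagrangian setting and the earlier work on which we draw. The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:proof} contains the whole existence proof. Section~\ref{sec:proj} treats the projection formula, and Section~\ref{sec:example} gives the counterexample.

\section{Lagrangian approach for pressureless and congested flows}\label{sec:lagrange}

Natile and Savar\'e~\cite{natile2009} described the sticky particle solutions of the pressureless Euler equations by curves in the cone of non-decreasing maps. They showed that such a curve is given equivalently by a projection formula and by a first-order differential inclusion. Brenier, Gangbo, Savar\'e and Westdickenberg~\cite{brenier2013} extended the inclusion to flows with forces, and recovered the projection formula for forces that keep particles together. For the repulsive Euler--Poisson system the formula can fail; see Biglin et al.~\cite[Section~2.4]{biglin2026}, and Carrillo and Galtung~\cite{carrillo2023} for a comparison of solution concepts. Under a maximal density constraint, related formulations are used by Kim, Mellet and Wu~\cite{kim2024} for first-order dynamics and by Perrin~\cite{perrin2026} for sticky blocks without force. The evolution that we use below is the inclusion of~\cite{brenier2013}, posed on the convex set of~\cite{PW}.

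\paragraph{Admissible transports.}
Let $\mathcal{P}_2(\R)$ be the set of probability measures with finite second moment. We identify absolutely continuous measures with their densities and write $\#$ for the push-forward. Given $\bar\rho\in\mathcal{P}_2(\R)$ with $0\leq\bar\rho\leq1$, let $K$ be the closed convex cone of non-decreasing maps in $L^2(\R,\bar\rho)$, and set
\[
\tX(y):=\int_{-\infty}^y\bar\rho(z)\,dz,\qquad \tK:=\tX+K.
\]
The map $\tX$ packs $\bar\rho$ into an interval of length one. It differs from the one in~\cite{PW} by a constant, which does not affect $\tK$. We denote by $\la\cdot,\cdot\ra$ and $\|\cdot\|$ the inner product and the norm, and by $\P$ the metric projection onto $\tK$.

\paragraph{Tools.}
We need three textbook facts about Hilbert spaces. First, $\P$ is $1$-Lipschitz, and $\P W$ is the only element of $\tK$ such that
\begin{equation}\label{eq:P}
\la \P W-W,\,Z-\P W\ra\geq0\quad\text{for all $Z\in\tK$.}
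\end{equation}
Second, a Lipschitz curve is differentiable a.e.\ and is the integral of its derivative. Third, the Cauchy problem for $\dot Y=G(t,Y)$ has a unique solution on $[0,T]$ if $G$ is measurable in $t$ and uniformly Lipschitz in $Y$, with $G(\cdot,0)$ bounded (Picard's theorem).

\section{Dynamics of the granular flow, main results}\label{sec:main}

\paragraph{Single particle case.}
In Maury's model~\cite{maury2007}, the distance $q$ from a particle to a wall satisfies
\[
\dot q+\gamma=\uf,\qquad q\geq0,\quad\gamma\leq0,\quad q\gamma=0,
\]
where $\uf(t)=\bar u+\int_0^tf(s)\,ds$. Eliminating $\gamma$, we can write this as
\begin{equation}\label{eq:single}
q\geq0,\qquad(\dot q-\uf)(z-q)\geq0\quad\text{for all $z\geq0$.}
\end{equation}
The particle leaves the wall when its free \emph{velocity} becomes positive. The projected path $\max\{0,\,q(0)+\int_0^t\uf\,ds\}$ leaves it only when the free \emph{position} becomes positive, and has $\gamma>0$ in between. We therefore take~\eqref{eq:single} as our guide.

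\paragraph{The two evolutions.}
Throughout the paper we make the assumptions of~\cite[Theorem~2.5]{PW}:
\begin{equation}\label{eq:hyp}
\begin{gathered}
T>0,\qquad f\in L^\infty\big(0,T;\Lip(\R)\cap L^\infty(\R)\big),\\
\bar\rho\in\mathcal{P}_2(\R),\quad\bar\rho\ll\mathcal{L}^1,\quad0\leq\bar\rho\leq1,\qquad\bar u\in L^2(\R,\bar\rho).
\end{gathered}
\end{equation}
Let $\bar X:=\id$ and $\bar U:=\bar u$. The free velocity and the free motion along a curve $t\mapsto X_t$ are
\begin{equation}\label{eq:free}
\Uf_t:=\bar U+\int_0^tf(s,X_s)\,ds,\qquad\Xf_t:=\bar X+\int_0^t\Uf_s\,ds.
\end{equation}
The counterpart of~\eqref{eq:single} is the following problem for a Lipschitz curve in $\tK$:
\begin{equation}\label{eq:VI}
X_0=\bar X,\qquad\la\dot X_t-\Uf_t,\,Z-X_t\ra\geq0\quad\text{for a.e.\ $t$ and all $Z\in\tK$.}
\end{equation}
The curve of~\cite{PW} is defined instead by
\begin{equation}\label{eq:proj}
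X_t=\P\Xf_t\quad\text{for all $t\in[0,T]$.}
\end{equation}
In either case we set
\begin{equation}\label{eq:lagr}
\rho_t:=(X_t)_\#\bar\rho,\qquad U_t:=\dot X_t,\qquad
\Gamma_t(y):=\int_{-\infty}^y\big(U_t(z)-\Uf_t(z)\big)\bar\rho(z)\,dz.
\end{equation}

\paragraph{Weak solutions and statement of the results.}
We use the notion of solution of~\cite{PW}.

\begin{definition}\label{df:weak}
A weak solution of~\eqref{eq:system} with data $(\bar\rho,\bar u)$ is a triple $(\rho,u,\gamma)$ such that
\begin{itemize}
\item $\rho_t\in\mathcal{P}_2(\R)$ and $u_t\in L^2(\R,\rho_t)$ for a.e.\ $t$, and $\gamma\in L^\infty\big(0,T;W^{1,1}(\R)\big)$;
\item the constraints \eqref{eq:max} and \eqref{eq:excl} hold a.e.;
\item for every $\varphi\in\mathcal{C}^\infty_c([0,T)\times\R)$,
\begin{align}
\int_0^T\!\!\int_\R(\partial_t\varphi+u\,\partial_x\varphi)\,\rho\,dx\,dt&=-\int_\R\varphi(0,\cdot)\,\bar\rho\,dx,\label{eq:weakmass}\\
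\int_0^T\!\!\int_\R\Big[(\partial_t\varphi+u\,\partial_x\varphi)(\rho u-\partial_x\gamma)+\varphi\rho f\Big]dx\,dt&=-\int_\R\varphi(0,\cdot)\,\bar\rho\bar u\,dx.\label{eq:weakmom}
\end{align}
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:hyp}. There is a unique Lipschitz curve $[0,T]\ni t\mapsto X_t\in\tK$ that solves the coupled system~\eqref{eq:free},~\eqref{eq:VI}. For a.e.\ $t$ the quantities~\eqref{eq:lagr} are well defined, and there are $u_t\in L^2(\R,\rho_t)$ and $\gamma_t\in W^{1,1}(\R)$ with
\begin{equation}\label{eq:compose}
U_t=u_t\circ X_t,\qquad\Gamma_t=\gamma_t\circ X_t,
\end{equation}
such that $(\rho,u,\gamma)$ is a weak solution of~\eqref{eq:system} with data $(\bar\rho,\bar u)$.
\end{theorem}

Apart from uniqueness, this is \cite[Theorem~2.5]{PW} with~\eqref{eq:VI} in place of~\eqref{eq:proj}. The next result says what is true of~\eqref{eq:proj} itself. It is not used in the proof of Theorem~\ref{thm:main}.

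\begin{theorem}\label{thm:proj}
Assume~\eqref{eq:hyp}. The coupled system~\eqref{eq:free},~\eqref{eq:proj} has a unique solution, which is a Lipschitz curve in $\tK$. For this curve the following holds.
\begin{enumerate}
\item[(i)] There are $u,\gamma$ satisfying~\eqref{eq:compose} such that $(\rho,u,\gamma)$ meets every requirement of Definition~\ref{df:weak}, except possibly $\gamma\leq0$.
\item[(ii)] We have $\gamma\leq0$ a.e.\ if and only if the curve is the one of Theorem~\ref{thm:main}.
\item[(iii)] We have $\gamma\leq0$ if $f(t,\cdot)$ is non-increasing for a.e.\ $t$, in particular if $f=0$.
\item[(iv)] There are data satisfying~\eqref{eq:hyp}, with $\bar u=0$, for which~\eqref{eq:compose} forces $\gamma>0$ on a set of positive measure.
\end{enumerate}
\end{theorem}

\section{Construction of global weak solutions}\label{sec:proof}

We prove Theorem~\ref{thm:main}. The curve is constructed in Subsection~\ref{sec:curve}, the constraints are checked in Subsection~\ref{sec:gamma}, and the equations in Subsection~\ref{sec:equations}.

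It is convenient to label the grains by their mass coordinate $m=\tX(y)$. Let $Q(m):=\inf\{y\colon\tX(y)>m\}$ be the quantile function of $\bar\rho$. Since $\bar\rho$ has no atoms, $\tX\circ Q=\id$, and $W\mapsto W\circ Q$ is an isometry from $L^2(\R,\bar\rho)$ onto $L^2(0,1)$ with inverse $W\mapsto W\circ\tX$. It preserves monotonicity and push-forwards, and it commutes with composition on the left. Keeping the same letters, we may thus work in $L^2(0,1)$, where
\[
\tK=\id+K,\quad\bar X=Q,\quad\bar U=\bar u\circ Q,\quad\rho_t=(X_t)_\#\mathcal{L}^1_{|(0,1)},\quad\Gamma_t(m)=\int_0^m(U_t-\Uf_t).
\]
We have $\bar X\in\tK$, because $\bar\rho\leq1$ gives $Q(m')-Q(m)\geq m'-m$ for $m<m'$. From now on we write $V$ for $\Uf$. We denote by $k$ the Lipschitz constant of $f$ in $x$, and put $C:=\|\bar U\|+T\|f\|_{L^\infty}$, so that $\|V_t\|\leq C$ along any curve.

\subsection{The transport and its velocity}\label{sec:curve}

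The following proposition belongs to the theory of maximal monotone operators~\cite{brezis1973}. We prove it in full, by the classical Yosida approximation.

\begin{proposition}\label{prop:curve}
System~\eqref{eq:free},~\eqref{eq:VI} has a unique Lipschitz solution in $\tK$, and $\|\dot X_t\|\leq2C$.
\end{proposition}

\begin{proof}
\textbf{Step 1: approximation.} For $\vep>0$, Picard's theorem gives a solution of
\[
\dot X^\vep=V^\vep-B^\vep,\qquad\dot V^\vep=f(t,X^\vep),\qquad\text{where}\quad B^\vep:=\frac{X^\vep-\P X^\vep}{\vep},
\]
starting from $(\bar X,\bar U)$. By variation of constants,
\[
X^\vep_t=\bigg[e^{-t/\vep}\bar X+\int_0^t\frac{e^{(s-t)/\vep}}{\vep}\,\P X^\vep_s\,ds\bigg]+\int_0^te^{(s-t)/\vep}\,V^\vep_s\,ds.
\]
The bracket is an average of points of $\tK$, so it lies in $\tK$, and the last term has norm at most $C\vep$. Hence $\mathrm{dist}(X^\vep_t,\tK)\leq C\vep$, which gives $\|B^\vep_t\|\leq C$ and $\|\dot X^\vep_t\|\leq2C$. Moreover, by~\eqref{eq:P},
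\begin{equation}\label{eq:B}
\la B^\vep,X^\vep-Z\ra=\vep\|B^\vep\|^2+\la B^\vep,\P X^\vep-Z\ra\geq0\quad\text{for all $Z\in\tK$.}
\end{equation}

\textbf{Step 2: convergence.} The choice $Z=\P X^\delta=X^\delta-\delta B^\delta$ in~\eqref{eq:B} yields $\la B^\vep,X^\vep-X^\delta\ra\geq-C^2\delta$, and the same holds with $\vep$ and $\delta$ exchanged. Therefore $E:=\|X^\vep-X^\delta\|^2+\|V^\vep-V^\delta\|^2$ satisfies
\[
\dot E\leq(1+k)E+2C^2(\vep+\delta),\qquad E(0)=0.
\]
By Gronwall's lemma, $(X^\vep,V^\vep)$ converges uniformly on $[0,T]$ to a pair $(X,V)$ as $\vep\to0$. The curve $X$ starts from $\bar X$, is $2C$-Lipschitz and lies in $\tK$, and $V$ is its free velocity. By~\eqref{eq:B},
\[
\tfrac12\|X^\vep_{t+h}-Z\|^2-\tfrac12\|X^\vep_t-Z\|^2\leq\int_t^{t+h}\la V^\vep_s,X^\vep_s-Z\ra\,ds\quad\text{for $h>0$, $Z\in\tK$.}
\]
Let $\vep\to0$, divide by $h$ and let $h\to0$. At every time $t$ at which $X$ is differentiable we obtain $\la\dot X_t,X_t-Z\ra\leq\la V_t,X_t-Z\ra$ for all $Z\in\tK$, which is~\eqref{eq:VI}.

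\textbf{Step 3: uniqueness.} Given two solutions, take each as the test map $Z$ for the other and add the inequalities. The corresponding quantity $E$ satisfies $\dot E\leq(1+k)E$ and $E(0)=0$, so it vanishes.
\end{proof}

\subsection{The adhesion potential and the exclusion relation}\label{sec:gamma}

The next lemma involves no time variable. It provides the test maps announced in the introduction.

\begin{lemma}\label{lem:test}
Let $X\in\tK$, $\rho:=X_\#\mathcal{L}^1_{|(0,1)}$ and $F(x):=\rho((-\infty,x])$. For $\zeta\in L^1(\R)$ define the bounded function
\[
W_\zeta(m):=\int_{-\infty}^{X(m)}\zeta(x)\,dx.
\]
\begin{enumerate}
\item[(a)] We have $\rho\in\mathcal{P}_2(\R)$, $0\leq\rho\leq1$ and $F\circ X=\id$.
\item[(b)] If $\zeta\geq\rho-1$, then $X+W_\zeta\in\tK$.
\item[(c)] Let $N\in L^2(0,1)$ and $\gamma(x):=\int_0^{F(x)}N\,dm$. Then $\gamma$ is absolutely continuous, with $\partial_x\gamma=\rho\,(N\circ F)$. If $\la N,1\ra=0$, then $\la N,W_\zeta\ra=-\int_\R\gamma\zeta\,dx$.
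\end{enumerate}
\end{lemma}

\begin{proof}
(a) The second moment of $\rho$ is $\|X\|^2$. We choose a representative with $X(m')-X(m)\geq m'-m$ for all $m<m'$. The preimage of an interval of length $\ell$ then has diameter at most $\ell$, so $\rho\leq\mathcal{L}^1$. As $X$ is strictly increasing, $F(X(m))=m$.

(b) For $m<m'$ we have $m'-m=\int_{X(m)}^{X(m')}\rho\,dx$ by~(a). The increment of $X+W_\zeta-\id$ between $m$ and $m'$ is therefore $\int_{X(m)}^{X(m')}(1+\zeta-\rho)\,dx\geq0$.

(c) Up to an endpoint, $\{X\leq x\}$ is the interval $(0,F(x))$. Since $N=N\circ F\circ X$, we get
\[
\gamma(x)=\int_{\{X\leq x\}}N\,dm=\int_{-\infty}^xN(F(z))\,\rho(z)\,dz.
\]
If $\la N,1\ra=0$, then also $\gamma(x)=-\int_{\{X>x\}}N\,dm$. Multiply by $\zeta(x)$ and apply Fubini's theorem.
\end{proof}

Let $F_t$ be the distribution function of $\rho_t$ and let $N_t:=U_t-V_t$. We define
\begin{equation}\label{eq:euler}
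u_t:=U_t\circ F_t,\qquad\gamma_t:=\Gamma_t\circ F_t.
\end{equation}
We take representatives of $X$, $U$, $V$ that are Borel in $(t,m)$. Then $F_t(x)=\int_0^1\one_{\{X_t\leq x\}}\,dm$, $\rho=\partial_xF$, $u$ and $\gamma$ are measurable in $(t,x)$. Lemma~\ref{lem:test}(a) gives $\rho_t\in\mathcal{P}_2(\R)$, \eqref{eq:max} and~\eqref{eq:compose}, whence $\|u_t\|_{L^2(\R,\rho_t)}=\|U_t\|$. Part~(c) with $N=N_t$ gives
\begin{equation}\label{eq:momentum}
\rho_tu_t-\partial_x\gamma_t=\rho_t\,(V_t\circ F_t).
\end{equation}

\begin{proposition}\label{prop:excl}
For a.e.\ $t$ we have $\gamma_t\leq0$ and $(1-\rho_t)\gamma_t=0$ a.e.\ in $\R$.
\end{proposition}

\begin{proof}
The choice $Z=X_t\pm1$ in~\eqref{eq:VI} shows that $\la N_t,1\ra=0$. By Lemma~\ref{lem:test}, the choice $Z=X_t+W_\zeta$ then shows that
\[
\int_\R\gamma_t\,\zeta\,dx\leq0\quad\text{for all $\zeta\in L^1(\R)$ with $\zeta\geq\rho_t-1$.}
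\]
Take $\zeta=\one_A$ and $\zeta=\pm(1-\rho_t)\one_A$, where $A$ is any bounded Borel set.
\end{proof}

The exclusion relation says that $\gamma_t=\rho_t\gamma_t$. Consequently
\[
\|\gamma_t\|_{L^1(\R)}\leq\|\gamma_t\|_{L^\infty(\R)}\leq\|N_t\|_{L^1(0,1)}\leq3C,\qquad
\|\partial_x\gamma_t\|_{L^1(\R)}=\|N_t\|_{L^1(0,1)}\leq3C,
\]
so that $\gamma\in L^\infty\big(0,T;W^{1,1}(\R)\big)$.

\subsection{The mass and momentum equations}\label{sec:equations}

By Fubini's theorem we may choose the representatives so that, for a.e.\ $m$, the functions $t\mapsto X_t(m)$ and $t\mapsto V_t(m)$ are absolutely continuous, with derivatives $U_t(m)$ and $f(t,X_t(m))$. For $\varphi\in\mathcal{C}^\infty_c([0,T)\times\R)$ the chain rule gives
\[
\frac{d}{dt}\big[\varphi(t,X_t)V_t\big]=\big(\partial_t\varphi(t,X_t)+U_t\,\partial_x\varphi(t,X_t)\big)V_t+(\varphi f)(t,X_t).
\]
The right-hand side is integrable on $(0,T)\times(0,1)$, since $U_t$ and $V_t$ are bounded in $L^2(0,1)$. We integrate, and use $U_t=u_t\circ X_t$ and $V_t=(V_t\circ F_t)\circ X_t$ to obtain
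\[
-\int_\R\varphi(0,\cdot)\,\bar\rho\bar u\,dx=\int_0^T\!\!\int_\R\Big[(\partial_t\varphi+u_t\,\partial_x\varphi)(V_t\circ F_t)+\varphi f\Big]\rho_t\,dx\,dt.
\]
By~\eqref{eq:momentum}, this is~\eqref{eq:weakmom}. The same computation for $\varphi(t,X_t)$ alone gives~\eqref{eq:weakmass}. Theorem~\ref{thm:main} is proved.\qed

\begin{remark}
The argument of~\cite{PW} passes through the tangent cones to $K$, the decomposition of the congested set into blocks, the space of functions that are constant on each block, and the identification of $U_t$ as the orthogonal projection of $\Uf_t$ onto that space (Lemma~3.2 to Proposition~3.12 there). Lemma~\ref{lem:test} and Proposition~\ref{prop:excl} take the place of all this. We never differentiate $X_t$ in space, and we use no compactness or weak convergence.
\end{remark}

\begin{remark}
Perturbing a monotone map by a function of itself is an idea from~\cite{cavalletti2015,PW}. Proposition~\ref{prop:excl} is an Eulerian version of one half of the description of the normal cone to $K$ in~\cite[Section~3]{natile2009}, and it is close in spirit to the duality between pressures and admissible velocities of Maury, Roudneff-Chupin and Santambrogio~\cite{maury2010}. What shortens the proof is the use of the single class $\zeta\geq\rho-1$ together with the explicit formulas~\eqref{eq:euler}.
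\end{remark}

\section{Extension to the projection formula}\label{sec:proj}

We prove Theorem~\ref{thm:proj}(i)--(iii), still in mass coordinates. A curve $X$ solves~\eqref{eq:free},~\eqref{eq:proj} if and only if $X=\P Y$, where $Y=\Xf$ solves
\[
\ddot Y=f(t,\P Y),\qquad Y_0=\bar X,\quad\dot Y_0=\bar U.
\]
Picard's theorem gives existence and uniqueness. Since $\|\dot Y\|\leq C$, the curve $X$ is $C$-Lipschitz, and $X_0=\P\bar X=\bar X$.

Fix a time $t\in(0,T)$ at which $X$ is differentiable, and let $N_t:=U_t-V_t$ as before. We claim that
\begin{equation}\label{eq:fermat}
\la N_t,W\ra=0\quad\text{whenever $W\in K$ and $X_t-W\in\tK$.}
\end{equation}
Indeed, let $g(s):=\la X_s-\Xf_s,W\ra$. Inequality~\eqref{eq:P} with $Z=X_s+W$ shows that $g(s)\geq0$ for all $s$, and with $Z=X_t-W$ it shows that $g(t)\leq0$. Thus $g$ has a minimum at $t$, and $0=g'(t)=\la N_t,W\ra$.

\begin{proof}[Proof of (i)]
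Define $u$ and $\gamma$ by~\eqref{eq:euler}. In Subsections~\ref{sec:gamma} and~\ref{sec:equations}, inequality~\eqref{eq:VI} entered only through Proposition~\ref{prop:excl}, and the sign of $\gamma$ was not used afterwards. It is therefore enough to check the exclusion relation. Let $\zeta=(1-\rho_t)\one_A$, with $A$ a bounded Borel set. Then $W_\zeta\in K$ because $\zeta\geq0$, and $X_t-W_\zeta\in\tK$ by Lemma~\ref{lem:test}(b). We apply~\eqref{eq:fermat} to $W=1$ and to $W=W_\zeta$, and Lemma~\ref{lem:test}(c) gives $\int_A(1-\rho_t)\gamma_t\,dx=0$.
\end{proof}

\begin{proof}[Proof of (ii)]
If the two curves coincide, then $\gamma\leq0$ by Proposition~\ref{prop:excl}. Conversely, suppose that the continuous function $\gamma_t$ is non-positive. Then $\Gamma_t\leq0$. Since $\la N_t,1\ra=0$, we have $\la N_t,\one_{(m,1)}\ra=-\Gamma_t(m)\geq0$ for all $m$. Non-decreasing step functions are dense in $K$, so $\la N_t,Z-\id\ra\geq0$ for all $Z\in\tK$. On the other hand, $\la N_t,X_t-\id\ra=0$ by~\eqref{eq:fermat}. Subtracting, we find~\eqref{eq:VI}, and the uniqueness in Proposition~\ref{prop:curve} applies.
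\end{proof}

\begin{proof}[Proof of (iii)]
Here, and only here, we use the classical description of the projection onto $K$; see~\cite[Section~3]{natile2009}. If $W\in L^2(0,1)$ and $\Phi(m)=\int_0^mW$, then the primitive of the projection of $W$ that vanishes at $0$ is the convex envelope of $\Phi$ on $[0,1]$.

Now $X_t-\id$ is the projection of $\Xf_t-\id$ onto $K$. With $\Phi_t(m):=\int_0^m(\Xf_t-\id)$ we thus have, for fixed $m$,
\[
R(t):=\int_0^m(X_t-\Xf_t)=\inf\big\{\theta\,\Phi_t(a)+(1-\theta)\,\Phi_t(b)-\Phi_t(m)\big\},
\]
where the infimum is over all $a,b,\theta\in[0,1]$ with $\theta a+(1-\theta)b=m$. If $f(t,\cdot)$ is non-increasing, then $\partial_t^2\Phi_t(m)=\int_0^mf(t,X_t)$ is concave in $m$. Each expression in braces is then concave in $t$, and so is $R$. Since $R\leq0=R(0)$, the function $R$ is non-increasing, and $\Gamma_t(m)=R'(t)\leq0$.
\end{proof}

Part~(iii) is the analogue, for~\eqref{eq:system}, of the projection formula for sticking forces in~\cite{brenier2013}.

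\section{An explicit counterexample}\label{sec:example}

We prove Theorem~\ref{thm:proj}(iv), using the original labels $y$. Consider one congested block at rest, which is first compressed and then pulled apart:
\[
\bar\rho=\one_{[-1/2,\,1/2]},\qquad\bar u=0,\qquad f(t,x)=-\chi(x)\cos t,\qquad T=2\pi,
\]
where $\chi(x):=\max\{-1,\min\{x,1\}\}$. These data satisfy~\eqref{eq:hyp}, and $\tK=\id+K$ in $L^2(-\frac12,\frac12)$. Along the constant curve $X_t=\id$ we have
\[
\Uf_t(y)=-y\sin t,\qquad\Xf_t(y)=y\cos t.
\]
For every $Z=\id+W$ with $W\in K$,
\begin{equation}\label{eq:example}
\la X_t-\Xf_t,\,Z-X_t\ra=(1-\cos t)\int_0^{1/2}y\,\big(W(y)-W(-y)\big)\,dy\geq0.
\end{equation}
By~\eqref{eq:P}, this means that $X_t=\P\Xf_t$. The constant curve is therefore the unique solution of~\eqref{eq:free},~\eqref{eq:proj}. Its velocity is zero, so \eqref{eq:lagr} and~\eqref{eq:compose} give
\[
\gamma_t(y)=\Gamma_t(y)=\frac{\sin t}{2}\Big(y^2-\frac14\Big)\quad\text{for $|y|<\tfrac12$.}
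\]
This is strictly positive for $\pi<t<2\pi$, which completes the proof of Theorem~\ref{thm:proj}.\qed

\begin{remark}
The solution of Theorem~\ref{thm:main} also stays at rest up to $t=\pi$, when its potential returns to zero. On $[\pi,3\pi/2]$ the force is non-decreasing in $x$, and the block expands freely with $\gamma=0$. This is the intended memory effect. It is also the rule followed by the two-block solution described in~\cite[Section~4]{PW}, where the blocks separate as soon as the potential vanishes.
\end{remark}

\begin{remark}
The example locates the gap in~\cite{PW}. In the proof of Proposition~3.12 there, the sign of $\Gamma_t$ is deduced by treating a test map $W\in K$ as arbitrary. The inequality being tested, however, has only been established for $W$ orthogonal to $\Xf_t-X_t$. By~\eqref{eq:example}, for $0<t<2\pi$ the only such maps in our example are the constants, and they carry no information on the sign.
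\end{remark}

\end{document}
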